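\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\tilde{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ideg}{\operatorname{indexdeg}}
\newcommand{\Av}{\operatorname{Av}}

\title{Sharp sum of squares lower bounds from symmetry and a dense story}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Potechin showed that a symmetric problem is hard for the sum of squares hierarchy (SOS) if it has a good story whose probabilities stay non-negative for $r$ queries. For graph problems, his theorem rules out refutations of degree about $r$. We double this bound whenever two further conditions hold:
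\begin{enumerate}
\item The nonzero probabilities for the first $r$ queries are at least some $\varepsilon>0$.
\item The number of indices $n$ is large in terms of $r$ and $\varepsilon$.
\end{enumerate}
In this case degree $2r-1$ SOS fails, which is optimal for every $r\ge2$. The theorem extends to all arities.

Our method gives exact degrees for two problems. Refuting the claim that Goodman's triangle bound is attained with a non-integer number $k$ of parts takes degree exactly $2\lfloor k\rfloor+2$ whenever $n\ge\max\{6,k(2\lfloor k\rfloor+1)\}$. Previously, SOS was known to fail only up to degree $\lfloor k\rfloor+1$. For every $q\ge2$, the MOD $q$ principle takes degree exactly $\lfloor n/q\rfloor+1$, which was known for $q=2$.
\end{abstract}

\section{Introduction}
The sum of squares hierarchy needs high degree to see that a count must be an integer. Grigoriev established this for knapsack \cite{Gri01a} and for the parity principle \cite{Gri01b}, and Potechin \cite{Pot19} turned the phenomenon into a general method. In his method a verifier queries indices one at a time. An adversary describes what happens at each index according to a story, such as ``the graph consists of $2.5$ independent sets of equal size.'' Eventually the story produces a negative probability. The main theorem of \cite{Pot19} says that if a good story survives $r$ queries, then its pseudo-expectation $\E$ satisfies $\E[g^2]\ge0$ whenever each monomial of $g$ mentions at most $r$ indices (for $r\le n/2$).

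A monomial of degree $d$ in the edges of a graph can mention $2d$ indices. Thus this theorem spends two queries on each unit of the degree of $g$. We show that for \emph{dense} stories, one query per unit of degree is enough.

\begin{theorem}[Informal statement of Theorem \ref{main} and Corollary \ref{maincor}]\label{intromain}
Let $P$ be a symmetric problem of arity $t\ge2$. Suppose that $P$ has a story in which every outcome of at most $r$ queries has probability either $0$ or at least $\varepsilon$. If $n$ is sufficiently large in terms of $r,t,\varepsilon$, then $P$ has no SOS refutation of degree
\[
2\left\lfloor\frac{r-1}{t-1}\right\rfloor+1 .
\]
For graph problems this degree is $2r-1$, and it cannot be replaced by $2r$ for any $r\ge 2$.
\end{theorem}

We assume nothing about the signs or the sizes of the probabilities after the first $r$ queries. The density condition holds, for example, for Potechin's triangle story when the number of parts is fixed.

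\subsection{Equations and exact SOS degrees for the triangle problem and the MOD $q$ principle}
Given an edge density $\rho\in[0,1]$, put $m=1+(1-\rho)(n-1)$ and $k=n/m$. Goodman \cite{Goo59} proved that an $n$-vertex graph of density $\rho$ has at least $n(n-m)(n-2m)/6$ triangles. When $k$ and $m$ are integers, the complete $k$-partite graph with parts of size $m$ attains this bound. The \emph{triangle problem} of \cite{Pot19} asserts that the bound is attained:
\begin{enumerate}
\item $x_{ij}^2=x_{ij}$ for all $i<j$.
\item $\sum_{i<j}x_{ij}=n(n-m)/2$.
\item $\sum_{i<j<l}x_{ij}x_{il}x_{jl}=n(n-m)(n-2m)/6$.
\end{enumerate}
Potechin proved that these equations have no refutation of degree $\lfloor\min\{k,m\}\rfloor+1$. For this problem we can make our argument quantitative and match it with an upper bound.

\begin{theorem}[SOS degree of the triangle problem]\label{triangle}
Let $n\ge6$ and suppose that $k,m$ are not both integers. Let $\lambda$ be the smallest non-integer among them, and let $D^*$ be the least degree of an SOS refutation of the triangle problem. Then
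\begin{enumerate}
\item $\lfloor\lambda\rfloor<D^*\le2\lfloor\lambda\rfloor+2$.
\item $D^*\ge2d+2$ for every positive integer $d\le\min\{k,(m-1)/2\}$.
\end{enumerate}
In particular, if $k\notin\mathbb Z$ and $n\ge k(2\lfloor k\rfloor+1)$, then $D^*=2\lfloor k\rfloor+2$.
\end{theorem}

The exact formula covers all non-integer $k\le\sqrt{n/2}-\frac12$. It is false at $k=\sqrt n$ (Section \ref{discussion}), so this range is optimal up to a constant factor. At the other extreme, we show that $D^*=2\lfloor m\rfloor+2$ when $m$ is a fixed non-integer and $n$ is large.

The \emph{MOD $q$ principle} says that $n$ points cannot be partitioned into sets of size $q$ unless $q$ divides $n$. There is a variable $x_e$ for every set $e$ of $q$ points, and the equations are:
\begin{enumerate}
\item $x_e^2=x_e$ for all $e$, and $x_ex_{e'}=0$ whenever $e\ne e'$ intersect.
\item $\sum_{e\ni i}x_e=1$ for every point $i$.
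\end{enumerate}

\begin{theorem}[SOS degree of the MOD $q$ principle]\label{modq}
If $n>q\ge2$ and $q\nmid n$, then the least degree of an SOS refutation of these equations is $\lfloor n/q\rfloor+1$.
\end{theorem}

The case $q=2$ is due to Potechin. For general $q$, the natural story survives $\lfloor n/q\rfloor+1$ queries, so his theorem gives a lower bound of only about $2n/q^2$.

\subsection{Relation to previous work}
Stories, their verification by interpolation, and the pseudo-expectation for the triangle problem all come from \cite{Pot19}. Our contribution is a stronger positivity argument. To our knowledge, neither the general theorem nor the triangle bound of \cite{Pot19} had been improved. Precise results for symmetric problems of arity one appear in \cite{KLM16,KM22}, and Kunisky and Yu \cite{KY26} recently found the exact SOS degrees of several linear-algebraic principles. These results do not cover the problems considered here.

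The symmetry reduction in Section \ref{symmetry} is a variant of those of Gatermann and Parrilo \cite{GP04}, Raymond, Saunderson, Singh and Thomas \cite{RSST18}, and Potechin. We prove it because we must keep track of a different measure of complexity. The splitting step in Section \ref{densesection} is modeled on the Hoeffding, or Efron--Stein, decomposition \cite{ES81}. Our axioms for stories are closely related to the measures of Harman and Snowden \cite{HS22}.

For modular counting, linear degree lower bounds in polynomial calculus go back to Buss, Grigoriev, Impagliazzo and Pitassi \cite{BGIP01}. Austrin and Risse \cite{AR22} proved SOS lower bounds for perfect matching in sparse random graphs, and Au, Lindzey and Tun\c{c}el \cite{ALT20} studied hypergraph matchings in the weaker Lov\'asz--Schrijver hierarchy. Braun et al.\ \cite{BBH17} used transpositions and induction on degree to derive polynomial identities on perfect matchings. Section \ref{modsection} applies the same device to prove positivity.

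\subsection{Paper outline}
Section \ref{prelim} contains definitions, and Section \ref{informal} explains the main idea. Section \ref{symmetry} reduces positivity to a statement about few indices, and Section \ref{densesection} proves the main theorem. Sections \ref{trianglesection} and \ref{modsection} treat the triangle problem and the MOD $q$ principle. Section \ref{discussion} discusses the limits of these results.

\section{Preliminaries}\label{prelim}
We write $[n]=\{1,\dots,n\}$ and $(x)_j=x(x-1)\cdots(x-j+1)$. The set of partitions of $J$ is $\Pi(J)$. A partition $\pi\in\Pi(J)$ has $|\pi|$ blocks, and $\rank(\pi)=|J|-|\pi|$. For a bilinear form $Q$ we abbreviate $Q(f,f)$ to $Q(f)$, and PSD means positive semidefinite.

\subsection{Symmetric problems, index degree and rank}
A \emph{symmetric problem of arity $t$} has variables $x_e$ indexed by nonempty ordered or unordered subsets of $[n]$ of size at most $t$, together with polynomial equations $\Phi_i=0$. The set of variables and the set of equations are invariant under $S_n$.

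\begin{definition}
View a monomial $p$ as the hypergraph formed by the sets $e$ such that $x_e$ divides $p$. The \emph{index degree} $\ideg(p)$ is the number of vertices of this hypergraph. The \emph{rank} of $p$ is the number of vertices minus the number of connected components. For a polynomial, we take the maximum over its monomials.
\end{definition}

\begin{example}
The monomials $x_{12}x_{34}x_{56}$ and $x_{12}x_{23}x_{34}$ both have rank $3$. Their index degrees are $6$ and $4$.
\end{example}

In arity $t$ we have $\ideg(g)\le t\deg(g)$ and $\rank(g)\le(t-1)\deg(g)$.

\subsection{SOS and pseudo-expectations}
A \emph{degree $D$ refutation} is an identity $-1=\sum_if_i\Phi_i+\sum_jg_j^2$ in which each summand has degree at most $D$. A \emph{degree $D$ pseudo-expectation} is a linear functional $\E$ on polynomials of degree at most $D$ such that $\E[1]=1$, $\E[f\Phi_i]=0$ and $\E[g^2]\ge0$ whenever these expressions are defined. Such a functional rules out a degree $D$ refutation. We also need the standard converse.

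\begin{lemma}\label{duality}
Suppose that a symmetric problem includes the equations $x_e^2=x_e$ for all $e$, and let $D$ be even. If there is no degree $D$ refutation, then there is an $S_n$-invariant degree $D$ pseudo-expectation.
\end{lemma}
\begin{proof}
Let $C$ be the convex cone of all expressions $\sum f_i\Phi_i+\sum g_j^2$ with summands of degree at most $D$. A monomial of degree at most $D$ is a product $hh'$ of monomials of degree at most $D/2$. Modulo the Boolean equations,
\[
2\pm2hh'\equiv(h\pm h')^2+(1-h)^2+(1-h')^2 .
\]
Hence $1$ is an interior point of $C$. If $-1\notin C$, then some nonzero linear functional is non-negative on $C$, and it must be positive at $1$. Normalize it and average over $S_n$.
\end{proof}

\subsection{Stories}
We use the following formulation of Potechin's stories.

\begin{definition}\label{story}
A \emph{story on $n$ indices} consists of the following data, all compatible with relabeling the indices.
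\begin{enumerate}
\item For each $I\subseteq[n]$, a finite set $\T(I)$ of \emph{outcomes}, with $|\T(\emptyset)|=1$. Each injection $A\to I$ induces a map $\T(I)\to\T(A)$, respecting identities and composition. For $A\subseteq I$ we write this map as $\tau\mapsto\tau_A$, and we regard functions on $\T(A)$ as functions on $\T(I)$.
\item For each variable $x_e$, a real function on $\T(e)$ giving its value.
\item For $c\notin I$ and $\tau\in\T(I\cup\{c\})$, a real number $\Pr(\tau\mid\tau_I)$, which may be negative.
\end{enumerate}
For a function $f$ on $\T(I\cup\{c\})$, put $(E_c^If)(\sigma)=\sum_{\tau:\tau_I=\sigma}\Pr(\tau\mid\sigma)f(\tau)$. For $b\notin I$, let $f^{c\to b}$ be $f$ with $c$ relabeled as $b$. We require:
\begin{enumerate}
\item[(S1)] $E_c^I1=1$.
\item[(S2)] For $A\subseteq I$ and $\tau\in\T(I)$, the product $\Pr(\tau\mid\tau_A)$ of the one-step probabilities leading from $\tau_A$ to $\tau$ is independent of the order in which $I\setminus A$ is queried.
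\item[(S3)] For $A\subseteq I$, $c\notin I$, and every function $f$ on $\T(A\cup\{c\})$,
\[
(n-|A|)\,E_c^Af=\sum_{b\in I\setminus A}f^{c\to b}+(n-|I|)\,E_c^If\qquad\text{on }\T(I).
\]
\end{enumerate}
Put $\Pr(\tau)=\Pr(\tau\mid\tau_\emptyset)$, and for a function $f$ on $\T(I)$ put $\E[f]=\sum_\tau\Pr(\tau)f(\tau)$. This value does not change when $I$ is enlarged, so $\E$ is an $S_n$-invariant functional on polynomials. The story is a \emph{story for the problem} $\{\Phi_i=0\}$ if $\E[f\Phi_i]=0$ whenever $\ideg(f)+\ideg(\Phi_i)\le n$.
\end{definition}

\begin{remark}
Condition (S2) is Potechin's self-consistency, and (S3) is a counting form of his single graph mimic property. They can be verified by his interpolation method. In an honest story, the outcomes that occur are the orbits of tuples of distinct vertices under the automorphism group of an actual solution. The three conditions then hold at these outcomes: in (S3), both sides sum $f$ over all vertices outside the tuple indexed by $A$. Now suppose that the probabilities are nonzero rational functions of the parameters, and that no nonzero polynomial vanishes at all the honest parameter values. Then the conditions hold as identities of rational functions.
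\end{remark}

\begin{definition}
A story is \emph{$(r,\varepsilon)$-dense} if $\Pr(\tau)=0$ or $\Pr(\tau)\ge\varepsilon$ for every outcome $\tau$ on at most $r$ indices.
\end{definition}

\section{Informal description of the technique}\label{informal}
The argument of \cite{Pot19} queries all the indices on which $g$ essentially depends. We query one index, simplify $g$, and then decide how to continue.

Imagine first that $n$ is infinite, so that the indices behave like independent samples. Query an index $c$ and write $g=u+v$, where $v$ collects the monomials in which $c$ is connected to another index. Two operations lower the rank of $v$.
\begin{enumerate}
\item \emph{Conditioning on $c$.} Once $c$ is fixed, a variable $x_{cj}$ is a property of the single index $j$.
\item \emph{Averaging over $c$.} This turns a component $B\ni c$ into a function of $B\setminus\{c\}$.
\end{enumerate}
If $\bar v$ is the average of $v$ over $c$, then $\E[g^2]=\E[(u+\bar v)^2]+\E[(v-\bar v)^2]$. The first term does not involve $c$, so we may forget that $c$ was queried. The second term uses up a query, but its rank is smaller by one. Hence rank $d$ never requires more than $d+1$ queries at a time, however many indices $g$ mentions.

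For finite $n$ the indices are sampled without replacement, and averaging creates error terms whose rank does not drop. In Section \ref{densesection} these terms tend to zero. In Section \ref{trianglesection} we bound them explicitly, using a Cauchy--Schwarz inequality supplied by the induction hypothesis.

\section{Symmetry and the reduction to few indices}\label{symmetry}
Fix a story. Let $\F_d(J)$ be the span of the products $\prod_{B\in\pi}f_B$, where $\pi\in\Pi(J)$ has rank at most $d$ and $f_B$ is any function on $\T(B)$. A monomial of rank at most $d$ with indices in $J$ defines an element of $\F_d(J)$. We first record the effect of averaging on such products.

\begin{lemma}\label{average}
Let $A,J$ be disjoint, let $\pi\in\Pi(J)$, and let $f_C$ be a function on $\T(A\cup C)$ for each $C\in\pi$. Let $c\in B\in\pi$, and put $h=\prod_{C\ne B}f_C$ and $I=(A\cup J)\setminus\{c\}$. Then
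\[
E_c^I[f_Bh]=\frac{n-|A\cup B|+1}{n-|I|}\;h\,E_c^{(A\cup B)\setminus\{c\}}f_B-\frac1{n-|I|}\sum_{b\in J\setminus B}h\,f_B^{c\to b}.
\]
Each term on the right is a product of the same kind, for a partition of $J\setminus\{c\}$ of rank at most $\rank(\pi)$. If $B\ne\{c\}$, then the partition for the first term has rank $\rank(\pi)-1$.
\end{lemma}
\begin{proof}
The identity is (S3) for $f_B$, multiplied by $h$. For the first term, delete $c$ from $\pi$. For the term indexed by $b$, merge $B\setminus\{c\}$ with the block containing $b$. This removes one index and one block, so it preserves the rank.
\end{proof}

\begin{lemma}\label{negative}
Let $S_n$ act on a finite-dimensional real vector space, preserving a symmetric bilinear form $Q$. If $Q$ is not PSD, then there is a nonzero projection which commutes with $S_n$ and on whose image $Q$ is negative definite.
\end{lemma}
\begin{proof}
Represent $Q$ by a self-adjoint operator with respect to an invariant inner product, and project onto its negative eigenspaces.
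\end{proof}

\begin{theorem}\label{reduction}
Let $2s\le n$. If $\E[f^2]\ge0$ for all $f\in\F_d([s])$, then $\E[g^2]\ge0$ for every polynomial $g$ of rank at most $d$ and index degree at most $s$.
\end{theorem}
\begin{proof}
Let $W$ be the formal direct sum of the spaces $\F_d(K)$ over $K\subseteq[n]$ with $|K|\le s$. Give it the $S_n$-invariant form $Q(f,h)=\E[fh]$. It suffices to prove that $Q$ is PSD.

Let $f\in\F_d(K)$, $c\in K$ and $A=K\setminus\{c\}$. By Lemma \ref{average}, the element
\[
z=\sum_{b\in[n]\setminus A}f^{c\to b}-(n-|A|)E_c^Af
\]
belongs to $W$. We claim that it lies in the radical of $Q$. Let $h\in\F_d(K')$ with $|K'|\le s$, and put $I=A\cup K'$. Since $|I|<n$, we may rename $c$ so that $c\notin I$, which does not change $z$. Each $b\notin I$ contributes $\E[hE_c^If]$ to $Q(z,h)$. Thus $Q(z,h)=0$ by (S3).

Let $H$ be the pointwise stabilizer of $[s]$, and let $\Av$ denote averaging over $H$. Suppose that $c\in K\setminus[s]$. Then $\Av(f^{c\to b})=\Av(f)$ for every $b\notin[s]\cup A$. Averaging $z$ gives, modulo the radical,
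\[
\bigl(n-|[s]\cup A|\bigr)\Av(f)\equiv(n-|A|)\Av(E_c^Af)-\sum_{b\in[s]\setminus A}\Av(f^{c\to b}).
\]
The coefficient on the left is positive, and the functions on the right have fewer indices outside $[s]$. By induction, every $H$-invariant element of $W$ is congruent to an element of $\bigoplus_{K\subseteq[s]}\F_d(K)$. Such an element represents a function in $\F_d([s])$. So $Q$ is non-negative on the $H$-invariant elements.

If $Q$ were not PSD, the projection of Lemma \ref{negative} would be nonzero on some $\F_d(K)$. After relabeling we may take $K\subseteq[s]$. Projecting a suitable element of $\F_d(K)$ then gives an $H$-invariant element on which $Q$ is negative, a contradiction.
\end{proof}

If all outcomes on $s$ indices have non-negative probability, then the hypothesis holds for every $d$, and we recover Potechin's positivity theorem. We next verify the hypothesis in cases where some of these probabilities are negative.

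\section{Sum of squares lower bounds from dense stories}\label{densesection}
\begin{theorem}[Main theorem]\label{main}
For all integers $r,s\ge1$ and all $\varepsilon>0$, there is an $n_0$ with the following property. Every $(r,\varepsilon)$-dense story on $n\ge n_0$ indices satisfies $\E[g^2]\ge0$ for all polynomials $g$ of rank at most $r-1$ and index degree at most $s$.
\end{theorem}

Here $s$ may be arbitrarily large compared with $r$. Since index degree at most $r$ implies rank at most $r-1$, the conclusion contains that of \cite{Pot19}.

\begin{proof}
We may assume $s\ge r$. Suppose that there is a sequence of counterexamples with $n\to\infty$.

\medskip\noindent\emph{Passing to a subsequence.}
Delete all outcomes of probability zero. Since $\Pr(\tau)=\Pr(\tau_A)\Pr(\tau\mid\tau_A)$, restrictions of surviving outcomes survive, and a step from a surviving outcome to a deleted one has probability zero. What remains is therefore a story with the same $\E$.

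Now $|\T(I)|\le1/\varepsilon$ for $|I|\le r$. Define the \emph{pattern} of an outcome to be the list of its restrictions to sets of at most $r$ indices. After numbering the outcomes and passing to a subsequence, we may assume the following.
\begin{enumerate}
\item The sets $\T(I)$ with $I\subseteq[s]$ and $|I|\le r$, and the maps between them, are the same in all the stories.
\item The probabilities of these outcomes converge. The limits are at least $\varepsilon$, so the conditional probabilities among these outcomes also converge to positive limits.
\item For each $I\subseteq[s]$, the set of patterns of outcomes on $I$ is the same in all the stories.
\end{enumerate}

Let $A,J\subseteq[s]$ be disjoint, let $\alpha\in\T(A)$, and let $d\ge0$ satisfy $|A|+d\le r-1$. Consider functions on the outcomes $\tau\in\T(A\cup J)$ with $\tau_A=\alpha$, with the form
\[
Q_\alpha(f,h)=\sum_{\tau:\tau_A=\alpha}\Pr(\tau\mid\alpha)f(\tau)h(\tau).
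\]
Let $\F_d(\alpha,J)$ be the span of the products $\prod_{B\in\pi}f_B$, where $\pi\in\Pi(J)$ has rank at most $d$ and $f_B$ is a function on $\T(A\cup B)$. Put $\F_{-1}=0$. Since $|A\cup B|\le|A|+d+1\le r$, these products depend only on the pattern of $\tau$. Thus $\F_d(\alpha,J)$ is one fixed finite-dimensional space along the sequence, although the form $Q_\alpha$ varies.

\begin{claim}
The forms $Q_\alpha$ converge on $\F_d(\alpha,J)$ to a positive definite form $Q_\alpha^\infty$.
\end{claim}

Taking $A=\emptyset$, $J=[s]$ and $d=r-1$, the claim and Theorem \ref{reduction} show that the stories far along the sequence are not counterexamples. So it remains to prove the claim. We use induction on $|J|$, simultaneously for all $A,\alpha,d$. The case $J=\emptyset$ is trivial.

\medskip\noindent\emph{Querying one index.}
Choose $c\in J$ and put $J'=J\setminus\{c\}$. Fix $g\in\F_d(\alpha,J)$. For each $\beta\in\T(A\cup\{c\})$ extending $\alpha$, let $g_\beta$ be the restriction of $g$ to the outcomes extending $\beta$. Then
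\[
Q_\alpha(g)=\sum_\beta\Pr(\beta\mid\alpha)\,Q_\beta(g_\beta).
\]
The coefficients converge to positive limits because $|A|+1\le r$. It therefore suffices to show that $Q_\beta(g_\beta)$ converges, and that its limit is positive unless $g_\beta=0$.

Fix $\beta$ and an expansion of $g$ into products. Write $g_\beta=u+v$, where $u$ collects the products in which $\{c\}$ is a block. The factor belonging to this block is constant once $\beta$ is fixed, so we may regard $u$ as an element of $\F_d(\alpha,J')$. In every other product, deleting $c$ from its block lowers the rank. Hence $v\in\F_{d-1}(\beta,J')$.

\medskip\noindent\emph{Averaging over that index.}
For a function $f$ on the outcomes in $\T(A\cup J)$ extending $\beta$, define
\[
\M f=\frac{E_c^{A\cup J'}[\mathbf 1_\beta f]}{\Pr(\beta\mid\alpha)},
\]
where $\mathbf 1_\beta f$ is $f$ extended by zero. By (S2), we may query $c$ either before or after $J'$. Consequently
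\begin{equation}\label{adjoint}
Q_\beta(f,h)=Q_\alpha(\M f,h)\qquad\text{for all }h\in\F_d(\alpha,J').
\end{equation}

Apply Lemma \ref{average}, absorbing $\mathbf 1_\beta/\Pr(\beta\mid\alpha)$ into the factor whose block contains $c$. The coefficient of the first term tends to $1$, and the coefficients of the other terms tend to $0$. The average in the first term involves at most $r$ indices, so it converges. This gives two facts.
\begin{enumerate}
\item For $h\in\F_d(\alpha,J')$, we have $\M h\in\F_d(\alpha,J')$ and $\M h\to h$. This is the case $B=\{c\}$ of the lemma.
\item We have $\M v\in\F_d(\alpha,J')$, and $\M v$ converges to some $\bar v\in\F_{d-1}(\alpha,J')$. This is the case $B\ne\{c\}$.
\end{enumerate}

\medskip\noindent\emph{Splitting the square.}
Write $g_\beta=g_1+g_2$, where
\[
g_1=u+\bar v\in\F_d(\alpha,J'),\qquad g_2=v-\bar v\in\F_{d-1}(\beta,J').
\]
By the two facts, $\M g_1\to g_1$ and $\M g_2\to0$ within $\F_d(\alpha,J')$. The induction hypothesis applies to this space. It also applies to $\F_{d-1}(\beta,J')$ when $d\ge1$, since $(|A|+1)+(d-1)\le r-1$; when $d=0$ we have $g_2=0$. By \eqref{adjoint},
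\[
Q_\beta(g_\beta)=Q_\alpha(\M g_1,g_1)+2Q_\alpha(\M g_2,g_1)+Q_\beta(g_2)\longrightarrow Q_\alpha^\infty(g_1)+Q_\beta^\infty(g_2).
\]
This limit is positive unless $g_1=g_2=0$, in which case $g_\beta=0$.
\end{proof}

\begin{corollary}\label{maincor}
Let $P$ be a symmetric problem of arity $t\ge2$ with an $(r,\varepsilon)$-dense story, and let $d=\lfloor(r-1)/(t-1)\rfloor$. If $n$ is sufficiently large in terms of $r,t,\varepsilon$, then $P$ has no refutation of degree $2d+1$.
\end{corollary}
\begin{proof}
A polynomial of degree at most $d$ has rank at most $r-1$ and index degree at most $td$, so Theorem \ref{main} applies to it. If $\deg(f\Phi_i)\le2d+1$ and $n\ge t(2d+1)$, then $\ideg(f)+\ideg(\Phi_i)\le n$, and so $\E[f\Phi_i]=0$.
\end{proof}

\begin{remark}
These proofs use outcomes on only a bounded number of indices at a time. They therefore also apply to stories which are defined for only $n'$ queries, as allowed in \cite{Pot19}, provided that $n'$ is at least this number.
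\end{remark}

\section{The exact degree of the triangle problem}\label{trianglesection}
\subsection{The story}
We recall Potechin's story. The outcomes are $\T(I)=\Pi(I)$, and $y_{ij}=1-x_{ij}$ is the indicator that $i$ and $j$ lie in the same block. Given $\sigma\in\Pi(I)$, a new index joins the block $B$ with probability $\frac{m-|B|}{n-|I|}$ and starts a new block with probability $\frac{(k-|\sigma|)m}{n-|I|}$. These numbers sum to $1$, and in any order of queries
\[
\Pr(\sigma)=\frac{w_k(\sigma)}{(n)_{|I|}},\qquad w_k(\sigma)=(k)_{|\sigma|}\prod_{B\in\sigma}(m)_{|B|}.
\]
Starting from any outcome, reordering the queries only permutes the numerators, which gives (S2). For (S3), it suffices to consider the constant function and the indicator that $c$ joins a given block $B$ of the outcome on $A$. In the second case, let $B'\supseteq B$ be the corresponding block on $I$. Then (S3) reads $m-|B|=(|B'|-|B|)+(m-|B'|)$.

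For a partition $\pi$, let $y_\pi$ be the product of the variables $y_{ij}$ such that $i$ is the least element of a block and $j$ is another element of that block. This monomial has degree $\rank(\pi)$, and $y_\pi(\sigma)$ is the indicator that $\pi$ refines $\sigma$. By M\"obius inversion in each block, $\F_d(J)$ is spanned by the $y_\pi$ with $\rank(\pi)\le d$.

\begin{lemma}\label{equations}
This is a story for the triangle problem. In particular, if $2D\le n$, then $\E[f\Phi_i]=0$ whenever $\deg(f\Phi_i)\le D$.
\end{lemma}
\begin{proof}
Put
\[
\ell_i=\sum_{j\ne i}y_{ij}-(m-1),\qquad\kappa_{ijl}=y_{ij}(y_{il}-y_{jl}).
\]
The Boolean equations and the polynomials $\kappa_{ijl}$ vanish on every outcome. For $a\in A$, $c\notin A$ and a function $f$ on $\Pi(A)$, the one-step probabilities give
\begin{equation}\label{recurrence}
(n-|A|)\,\E[fy_{ac}]+\sum_{b\in A\setminus\{a\}}\E[fy_{ab}]=(m-1)\E[f].
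\end{equation}
That is, $\E[f\ell_a]=0$. This handles the edge equation, which is a multiple of $\sum_i\ell_i$.

For the last equation we use the usual SOS proof of Goodman's bound. Let $Y$, $V$ and $\Delta$ be the sums of the $y$-monomials of all edges, all two-edge paths and all triangles, respectively. Then $\sum x_{ij}x_{il}x_{jl}=\binom n3-(n-2)Y+V-\Delta$. Modulo the Boolean and edge equations, in degree at most $4$, we have
\[
Y\equiv\frac{n(m-1)}2,\qquad\sum_i\ell_i^2\equiv2V-n(m-1)(m-2),\qquad\sum_{i<j}\sum_{l\ne i,j}\kappa_{ijl}^2\equiv2V-6\Delta .
\]
Hence
\begin{equation}\label{goodman}
\sum_{i<j<l}x_{ij}x_{il}x_{jl}-\frac{n(n-m)(n-2m)}6\equiv\frac13\sum_i\ell_i^2+\frac16\sum_{i<j}\sum_{l\ne i,j}\kappa_{ijl}^2 .
\end{equation}
If $\ideg(f)\le n-3$, then \eqref{recurrence}, applied to each monomial of $f\ell_i$, gives $\E[f\ell_i^2]=0$. This finishes the proof.
\end{proof}

\subsection{Positivity with explicit bounds}
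For real $k$ and $m$, define $Q_{k,J}(f,h)=\sum_{\sigma\in\Pi(J)}w_k(\sigma)f(\sigma)h(\sigma)$. The following induction changes $k$ while keeping $m$ fixed, so we do not assume that $km$ is an integer.

\begin{proposition}\label{explicit}
Let $1\le d\le d_0$ be integers. If $k\ge d$, $m\ge2d_0+1$ and $|J|\le d_0+d$, then $Q_{k,J}$ is PSD on $\F_d(J)$.
\end{proposition}
\begin{proof}
Fix $d_0$ and $m$, and use induction on $s=|J|$. If $s\le2$, then all the weights are non-negative. Assume that $s\ge3$.

\medskip\noindent\emph{The case $d=1$.}
Put $n=km$, so that $n\ge s+1$, and normalize the weights by $(n)_s>0$. Identity \eqref{recurrence} remains valid inside $J$ for real $n$. Let $p=\frac{m-1}{n-1}\in[0,1]$ and $z_{ij}=y_{ij}-p$. The space $\F_1(J)$ is spanned by $1$ and the $z_{ij}$. With $\nu=p(1-p)$, identity \eqref{recurrence} for $|A|=1,2,3$ gives
\[
\E[z_{12}]=0,\qquad\E[z_{12}^2]=\nu,\qquad\E[z_{12}z_{13}]=\frac{-\nu}{n-2},\qquad\E[z_{12}z_{34}]=\frac{2\nu}{(n-2)(n-3)}.
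\]
On pairs from $J$, consider the adjacency matrices of the relations ``share one element'' and ``are disjoint.'' Their joint eigenvalues are among $(2(s-2),\binom{s-2}2)$, $(s-4,3-s)$ and $(-2,1)$. So the eigenvalues of the Gram matrix of the $z_{ij}$ are $\frac{\nu}{(n-2)(n-3)}$ times one of
\[
(n-s)(n-s-1),\qquad(n-1)(n-s),\qquad(n-1)(n-2).
\]
All of these are non-negative.

\medskip\noindent\emph{The case $d\ge2$.}
Choose $c\in J$. Put $J'=J\setminus\{c\}$, $j=|J'|$, $N=km-j>0$ and $Q'=Q_{k,J'}$. Every $g\in\F_d(J)$ can be written as
\[
g=u+\varphi,\qquad\varphi=\sum_{l\in J'}\left(y_{cl}-\frac1k\right)h_l,
\]
with $u\in\F_d(J')$ and $h_l\in\F_{d-1}(J')$. For $B\subseteq J'$ and $a\in J'$, define
\[
\varphi_B=\sum_{l\in B}h_l-\frac1k\sum_{l\in J'}h_l\in\F_{d-1}(J'),\qquad
e_a=\sum_{l\in J'}\left(y_{al}-\frac1k\right)h_l\in\F_d(J'),
\]
where $y_{aa}=1$. Put $e=\sum_{a\in J'}e_a$.

Fix $\sigma\in\Pi(J')$. If $c$ joins the block $B$, then $\varphi$ takes the value $\varphi_B(\sigma)$ and the weight is multiplied by $m-|B|$. If $c$ starts a new block, then $\varphi$ takes the value $\varphi_\emptyset(\sigma)$ and the weight is multiplied by $(k-|\sigma|)m$. These multipliers sum to $N$. Also $\sum_{B\in\sigma}\varphi_B+(k-|\sigma|)\varphi_\emptyset=0$, and $e_a(\sigma)=\varphi_B(\sigma)$ for $a\in B\in\sigma$. Therefore
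\[
\sum_{B\in\sigma}(m-|B|)\varphi_B(\sigma)+(k-|\sigma|)m\,\varphi_\emptyset(\sigma)=-\sum_{B\in\sigma}|B|\varphi_B(\sigma)=-e(\sigma).
\]
Completing the square, we obtain
\[
Q_{k,J}(g)=NQ'\left(u-\frac eN\right)+Q_{k,J}(\varphi)-\frac{Q'(e)}N .
\]
By induction, $Q'$ is PSD on $\F_d(J')$. So the first term is non-negative, and Cauchy--Schwarz gives $Q'(e)\le j\sum_aQ'(e_a)$. Thus
\begin{equation}\label{error}
Q_{k,J}(g)\ge Q_{k,J}(\varphi)-\frac jN\sum_{a\in J'}Q'(e_a).
\end{equation}

We compare the two terms by conditioning on an entire block. For $B\subseteq J'$ and $\tau\in\Pi(J'\setminus B)$, let $\psi_B(\tau)=\varphi_B(\tau\cup\{B\})$, where an empty block is omitted. Under this substitution each $y_\pi$ becomes either zero or the monomial of the restriction of $\pi$ to $J'\setminus B$. Hence $\psi_B\in\F_{d-1}(J'\setminus B)$. The induction hypothesis for $k-1$ and $d-1$ gives
\[
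R_B:=k\,(m)_{|B|}\,Q_{k-1,J'\setminus B}(\psi_B)\ge0 .
\]
Grouping partitions according to the block containing $c$, or the block containing $a$, we find that
\[
Q_{k,J}(\varphi)=\sum_{B\subseteq J'}(m-|B|)R_B,\qquad\sum_{a\in J'}Q'(e_a)=\sum_{B\subseteq J'}|B|R_B .
\]
The coefficient of $R_B$ on the right of \eqref{error} is therefore
\[
m-|B|-\frac{j|B|}N=\frac{km}N\left(m-|B|-\frac jk\right).
\]
It is non-negative, because $|B|\le j\le d_0+d-1$ and $k\ge d$ imply
\[
|B|+\frac jk\le d_0+d+\frac{d_0-1}d\le2d_0+1\le m .
\]
The middle inequality follows from $(d-1)(d_0-d)\ge0$.
\end{proof}

When $k$ is much larger than $m$, a direct estimate suffices.

\begin{proposition}\label{smallm}
Let $m\notin\mathbb Z$ and $a=\lfloor m\rfloor$, and let $1\le d\le a$ be an integer. If $k\ge2a+(2a)^{16a/(a+1-d)}$, then $Q_{k,[2d]}$ is PSD on $\F_d([2d])$.
\end{proposition}
\begin{proof}
Put $s=2d$, $\theta=m-a$ and $L=(2a)^{2a}\ge s!$. Both $|\Pi([s])|$ and the absolute values of its M\"obius function are at most $L$. Given $g\in\F_d([s])$, let $G$ be the largest value of $|g(\tau)|$ over partitions $\tau$ of rank at most $d$. By M\"obius inversion, the coefficients of $g$ in the basis $y_\pi$ are at most $L^2G$ in absolute value. Hence $|g|\le L^3G$ everywhere.

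A partition of negative weight has a block of size at least $a+2$. We may assume that such partitions exist. Each has at most $s-a-1$ blocks, and its weight is at most $(k)_{s-a-1}\theta L$ in absolute value. Together they contribute at least $-(k)_{s-a-1}\theta L^8G^2$ to $Q_{k,[s]}(g)$.

A partition of rank at most $d$ has at least $s-d$ blocks. At most one of them has size $a+1$, and none is larger. So the partition attaining $G$ contributes at least $(k)_{s-d}\theta G^2$. Finally, $(k)_{s-d}/(k)_{s-a-1}\ge(k-2a)^{a+1-d}\ge L^8$.
\end{proof}

\subsection{The equations force the story}
For the upper bound we must exclude all pseudo-expectations. The next lemma shows that it is enough to examine $\E$.

\begin{lemma}\label{forced}
Let $D\ge4$ be even. Suppose that a polynomial $g$ of degree at most $D/2$ involves at most $D$ indices in total and satisfies $\E[g^2]<0$. Then the triangle problem has a degree $D$ refutation.
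\end{lemma}
\begin{proof}
Otherwise, Lemma \ref{duality} gives an invariant degree $D$ pseudo-expectation $\E'$. We show that $\E'[g^2]=\E[g^2]$, which is a contradiction.

Multiply \eqref{goodman} by $h^2$, where $\deg h\le D/2-2$. This gives $\E'[(\ell_ih)^2]=\E'[(\kappa_{ijl}h)^2]=0$. By Cauchy--Schwarz, $\E'[\ell_ihh']=\E'[\kappa_{ijl}hh']=0$ whenever $\deg h'\le D/2$. Hence
\[
\E'[\ell_if]=\E'[\kappa_{ijl}f]=0\qquad\text{whenever }\deg f\le D-2 .
\]

Consider a $y$-monomial of degree at most $D$, and let $i$ be the least vertex of one of its components. If some edge of this component avoids $i$, then the monomial contains a product $y_{ij}y_{jl}$ with $l\ne i$. The relation for $\kappa_{ijl}$ lets us replace this product by $y_{ij}y_{il}$. Repeating this and using the Boolean equations, we reach $y_\pi$, where $\pi$ is the partition into components. Neither $\E'$ nor $\E$ changes in the process.

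Next we show that $\E'[y_\pi]=\E[y_\pi]$ when $\rank(\pi)\le D-1$, by induction on the number of indices in $y_\pi$. The case $y_\pi=1$ is clear. Otherwise write $y_\pi=fy_{ac}$, where $c$ does not occur in $f$, and let $A$ be the set of indices of $y_\pi$ other than $c$. By symmetry and $\E'[\ell_af]=0$, the functional $\E'$ satisfies \eqref{recurrence}. This expresses $\E'[y_\pi]$ through monomials of degree at most $D-1$ on fewer indices, with the same coefficients as for $\E$.

A partition of at most $D$ indices has rank at most $D-1$, so $\E'[g^2]=\E[g^2]$.
\end{proof}

\subsection{Proof of Theorem \ref{triangle}}
For the upper bound, put $d=\lfloor\lambda\rfloor\ge1$. If neither $k$ nor $m$ is an integer, then $\lambda\le\sqrt n$. If one of them is an integer, then it is at least $2$. In both cases $\lambda\le n/2$, and so $d+2\le n$. Let $\hat0$ and $\hat1$ be the finest and coarsest partitions of $[d+2]$. Their indicators are polynomials of degree at most $d+1$, and
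\begin{equation}\label{weights}
w_k(\hat0)=(k)_{d+2}\,m^{d+2},\qquad w_k(\hat1)=k\,(m)_{d+2}.
\end{equation}
The first weight is negative if $\lambda=k$, and the second is negative if $\lambda=m$. Lemma \ref{forced} gives $D^*\le2d+2$.

All outcomes on at most $\lfloor\lambda\rfloor$ indices have non-negative weight, and $2\lfloor\lambda\rfloor\le n$. Theorem \ref{reduction} and Lemma \ref{equations} give $D^*>\lfloor\lambda\rfloor$.

For the second statement, let $1\le d\le\min\{k,(m-1)/2\}$. Then $n\ge\max\{6,d(2d+1)\}\ge4d+2$. Proposition \ref{explicit} with $d_0=d$ and Theorem \ref{reduction} with $s=2d$ show that $\E[g^2]\ge0$ whenever $\deg g\le d$. By Lemma \ref{equations}, $\E$ is a degree $2d+1$ pseudo-expectation. The exact formula follows by taking $d=\lfloor k\rfloor$. \qed

\begin{remark}
In the same way, $D^*\ge2d+2$ under the hypotheses of Proposition \ref{smallm}. For non-integer $m$, this gives $D^*=2\lfloor m\rfloor+2$ when $m$ is fixed and $n$ is large. It also gives $D^*=(2+o(1))m$ when $m\to\infty$ and $m=n^{o(1)}$.
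\end{remark}

\section{The exact degree of the MOD $q$ principle}\label{modsection}
The story for this problem is not dense. However, we can still alternate between queries and symmetry, with a transposition taking the place of averaging.

Work modulo the first group of equations. The quotient has a basis of monomials $x_M=\prod_{e\in M}x_e$ indexed by matchings $M$, meaning families of disjoint $q$-sets. Reduction to this basis never raises the degree. Put $K=\lfloor n/q\rfloor$, $c_i=\sum_{e\ni i}x_e$ and
\[
\E_n[x_M]=\prod_{j=0}^{|M|-1}\binom{n-qj-1}{q-1}^{-1}>0 .
\]
The definitions give three facts.
\begin{enumerate}
\item[(a)] If $M$ covers $i$, then $c_ix_M=x_M$. If $|M|<K$, then $\E_n[c_ix_M]=\E_n[x_M]$ for every $i$.
\item[(b)] For a matching $N$, we have $\E_n[x_Nf]=\E_n[x_N]\,\E_{n-q|N|}[f|_N]$. Here $f|_N$ is obtained by setting the variables of $N$ to $1$ and all other variables meeting $N$ to $0$.
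\item[(c)] Let $X=\sum_ex_e$ and $X_j=\sum_{|M|=j}x_M$. Then $XX_j=(j+1)X_{j+1}+jX_j$, so $j!\,X_j=(X)_j$. Also $qX-n=\sum_i(c_i-1)$.
\end{enumerate}

\begin{lemma}\label{modpositive}
For every $n\ge0$, if $\deg g\le d$ and $2d\le\lfloor n/q\rfloor$, then $\E_n[g^2]\ge0$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. If the statement fails, then Lemma \ref{negative} gives a nonzero invariant subspace on which the form is negative definite. A nonzero element $h$ of this subspace is either symmetric or satisfies $h-(i\,j)h\ne0$ for some transposition. It therefore suffices to treat polynomials $g$ which are symmetric or are negated by a transposition.

If $g$ is symmetric, then $g=\phi(X)$ for a univariate polynomial $\phi$ of degree at most $d$, by (c). By (a) and (c), $\E_n[g^2]=\phi(n/q)^2\ge0$.

Suppose that $(i\,j)g=-g$. Then every matching in $g$ covers $i$ or $j$. Consider a nonzero product $x_Mx_{M'}$ of two monomials of $g$. Either it covers both $i$ and $j$, or $M$ and $M'$ share the edge through one of them. In the second case $|M\cup M'|\le2d-1<K$. In both cases, (a) shows that multiplying by $c_ic_j$ preserves its pseudo-expectation.

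Now $c_ic_j=\sum_Nx_N$, where each $N$ is a matching of one or two edges which covers both $i$ and $j$. By (b),
\[
\E_n[g^2]=\E_n[c_ic_jg^2]=\sum_N\E_n[x_N]\,\E_{n-q|N|}[(g|_N)^2].
\]
Every monomial of $g$ has an edge meeting $N$, so $\deg(g|_N)\le d-1$. Since $2(d-1)\le K-|N|$, each term is non-negative by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modq}]
By (a) and Lemma \ref{modpositive}, $\E_n$ is a degree $K$ pseudo-expectation. On the other hand, no matching has $K+1$ edges, so $(X)_{K+1}$ reduces to $0$ in degree $K+1$. The difference $(X)_{K+1}-(n/q)_{K+1}$ is a multiple of $\sum_i(c_i-1)$. Since $(n/q)_{K+1}\ne0$, this gives a refutation of degree $K+1$.
\end{proof}

\section{Discussion of sharpness}\label{discussion}
\subsection{The main theorem}
Fix $r\ge2$ and take $k=r-\frac12$ in the triangle problem. As $n\to\infty$, the probability of $\sigma\in\Pi(I)$ tends to $(k)_{|\sigma|}/k^{|I|}$, which is positive for $|I|\le r$. So for large $n$ the story is $(r,\varepsilon)$-dense with a fixed $\varepsilon>0$. Theorem \ref{triangle} gives a refutation of degree $2r$. This proves the optimality statement in Theorem \ref{intromain}.

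Density cannot be weakened to non-negativity in Theorem \ref{main}. Consider the knapsack story with a fixed non-integer capacity $k>0$, and put $r=\lfloor k\rfloor+1$. For large $n$, all outcomes on $r$ indices have non-negative probability. However, $x_1\cdots x_{r+1}$ has rank $0$, and its square has pseudo-expectation $(k)_{r+1}/(n)_{r+1}<0$.

\subsection{The range of the triangle formula}
Suppose that $k$ and $m$ are non-integers with $\lfloor k\rfloor=\lfloor m\rfloor=d\ge2$. For example, take $k=m=\sqrt n$ where $n\ge6$ is not a square. Both weights in \eqref{weights} are then negative. Let $\mu$ be the M\"obius function of $\Pi([d+2])$, and put
\[
g=\sum_{\pi\ne\hat1}\mu(\hat0,\pi)\,y_\pi .
\]
This polynomial has degree $d$, equals $1$ at $\hat0$, and vanishes outside $\{\hat0,\hat1\}$. Hence $\E[g^2]<0$, and Lemma \ref{forced} gives $D^*\le2d$.

Thus the formula $D^*=2\lfloor\lambda\rfloor+2$ does not hold for all parameters. Outside the ranges treated above, Theorem \ref{triangle} determines $D^*$ within a factor of $2$, and we leave its exact value open.

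\end{document}
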